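\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\calMor}{\mathscr{M}\mathit{or}}
\newcommand{\Ga}{{\mathbf{G}}_{\rm{a}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\kbar}{{\overline{k}}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{\textbf{A SHORT CONSTRUCTION OF MODULI SPACES OF MORPHISMS INTO SOLVABLE GROUPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
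\maketitle

\begin{abstract}
We give a short proof of Rosengarten's theorem that the morphisms from a geometrically reduced scheme of finite type into a solvable algebraic group containing no $\Ga$ are parametrized by a smooth group scheme. A comparison of degrees of polynomials replaces the geometric class field theory and the curve fibrations of the original proof.
\end{abstract}

\tableofcontents

\section{Introduction}

The morphisms from a projective variety to a quasi-projective one are parametrized by a scheme. An affine variety usually has too many morphisms for this to be possible: those from $\A^1$ to $\Ga$ already form an infinite-dimensional vector space. Rosengarten \cite{moduli} discovered that, if the target is a solvable algebraic group and one works with geometrically reduced schemes, then $\Ga$ is the only obstruction. The aim of this paper is to prove his theorem, in its full generality, by more elementary means.

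The essential case is that of wound groups. A smooth connected unipotent group $U$ over a field $k$ is {\em wound} if every $k$-morphism $\A^1_k \rightarrow U$ is constant. Over a perfect field this forces $U = 1$. Over an imperfect field of characteristic $p$, wound groups are built from kernels of {\em $p$-polynomials}, that is, of $k$-linear combinations $F(Y_1, \dots, Y_n)$ of monomials $Y_i^{p^j}$. The {\em principal part} of $F$ is obtained by keeping only the term of highest degree in each variable. We call it {\em anisotropic} if its only zero in $k^n$ is the origin. In that case every variable occurs in it.

\begin{example}[{cf.\ \cite[Ex.\,B.1.1]{cgp}}]
\label{basicexample}
For $a \in k - k^p$, the polynomial $Y_1 + Y_1^p + aY_2^p$ has anisotropic principal part $Y_1^p + aY_2^p$, and its kernel is a wound curve $U \subset \Ga^2$. The point at infinity of this curve has residue field $k(a^{1/p})$, over which the principal part is no longer anisotropic.
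\end{example}

For a $k$-scheme $X$ and a $k$-group scheme $G$, write $\calMor(X, G)$ for the group functor $T \mapsto \Mor_T(X_T, G_T)$ on the category of all $k$-schemes. Here is the result to be proved.

\begin{theorem}[{Rosengarten \cite[Th.\,1.4]{moduli}}]
\label{main}
Let $k$ be a field and $X$ a geometrically reduced $k$-scheme of finite type. Let $G$ be a solvable $k$-group scheme of finite type having no $k$-subgroup scheme isomorphic to $\Ga$. Then exactly one subfunctor $\calMor(X, G)^+ \subset \calMor(X, G)$ satisfies the following conditions:
\begin{itemize}
\item[(i)] $\calMor(X, G)^+(T) = \calMor(X, G)(T)$ for every geometrically reduced $k$-scheme $T$;
\item[(ii)] $\calMor(X, G)^+$ is represented by a smooth $k$-group scheme.
\end{itemize}
The $k_s$-points of the component group of $\calMor(X, G)^+$ form a finitely generated group. When $G$ is wound unipotent, $\calMor(X, G)^+$ is of finite type and unipotent, and its identity component is wound.
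\end{theorem}

In \cite{moduli}, solvability refers to the derived series of $G$ as an fppf sheaf. We use only the consequence that the abstract group $G(\kbar)$ is solvable.

Call a subset of a $k$-vector space {\em bounded} if its span is finite-dimensional. As in \cite[Prop.\,1.7]{moduli}, the heart of the matter is the following statement.

\begin{proposition}
\label{key}
Let $k$ be a separably closed field of characteristic $p > 0$, let $X$ be a geometrically reduced $k$-scheme of finite type, and let $F \in k[Y_1, \dots, Y_n]$ be a $p$-polynomial with anisotropic principal part. If $V \subset \calO(X)$ is bounded, then so is $\{y \in \calO(X)^n \mid F(y) \in V\}$.
\end{proposition}

One expects this because an anisotropic principal part ought to dominate the remaining terms of $F$. That idea is classical. It appears in Tits' theory of wound groups \cite[Lem.\,B.1.7]{cgp}; for related boundedness results over valued fields, see Oesterl\'e \cite[Ch.\,VI, \S2]{oesterle} and Bosch--L\"utkebohmert--Raynaud \cite[\S10.2]{blr}. If one measures functions by their poles on a compactification of $X$, however, then leading coefficients lie in the residue fields of the boundary. Anisotropy can be lost there, as it is for $X = U$ in Example \ref{basicexample}. The proof in \cite[\S2]{moduli} overcomes this for curves by means of the Albanese property of generalized Jacobians $J$ and the finite generation of ${\rm{Hom}}(J, \Ga)$ over ${\rm{End}}(\Ga)$. It then reaches higher dimensions through normal compactifications, Bertini's theorem and curve fibrations.

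We measure functions differently. A separable Noether normalization lets us write a function on $X$ as a vector of polynomials over $k$, with respect to a basis of the function field. The $p$th powers of such a basis are again a basis, and so the bases can be chosen in such a way that the principal part of $F$ acts {\em coordinate by coordinate}. Leading coefficients now lie in $k$ itself, and Proposition \ref{key} follows, in all dimensions at once, from an inequality $D \leq D/p + C$.

The deduction of the theorem keeps Rosengarten's plan: push out a central subgroup into a vector group, pass to pointed morphisms, and treat the semiabelian part by the theorems of Rosenlicht \cite{rosenlicht}. We shorten it in two ways. First, we apply boundedness to functions on the group rather than to families of morphisms, which reduces the induction to the remark that the bounded functions form an algebra. Second, we write down the general moduli space directly as a disjoint union of translates of one scheme of finite type, so that no extensions of sheaves need to be represented. No result of \cite{moduli} is used. Besides standard facts on schemes and algebraic groups, the inputs are separable Noether normalization, Tits' structure theory and Rosenlicht's theorems, each of which is stated where it is needed.

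We prove Proposition \ref{key} in \S\ref{degreesection} and extend the bound to all wound groups in \S\ref{boundedsection}. The space of pointed morphisms into a wound group is constructed in \S\ref{unipotentsection}, and Theorem \ref{main} is proved in \S\ref{generalsection}.

Throughout, $k_s \subset \kbar$ are separable and algebraic closures of $k$, and $\calO(X) := {\rm{H}}^0(X, \calO_X)$. A {\em test scheme} is a geometrically reduced affine $k$-scheme of finite type. For a morphism $f$ on $X \times T$ and a point $t$ of $T$, we write $f_t$ for the restriction to $X \times t$. The words ``by density'' refer to the following standard facts. When $k = k_s$, a $k$-scheme of finite type is geometrically reduced if and only if it is reduced and its $k$-points are dense. A product of dense sets of $k$-points is dense. A morphism from a reduced scheme which carries a dense set into a closed subscheme factors through that subscheme.

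\section{Degree bounds for $p$-polynomial equations}
\label{degreesection}

In this section we prove Proposition \ref{key}. We begin with polynomial rings. Here $\deg$ is the total degree, with $\deg 0 = -\infty$. It extends to rational functions by $\deg(a/b) = \deg a - \deg b$.

\begin{lemma}
\label{nocancellation}
Suppose that $P = \sum_{i=1}^n c_iY_i^{q_i} \in k[Y_1, \dots, Y_n]$ is anisotropic. Then for all $a_1, \dots, a_n \in k[t_1, \dots, t_d]$,
\[
\deg P(a_1, \dots, a_n) = \max_i \, q_i \deg a_i.
\]
\end{lemma}

\begin{proof}
We may assume that some $a_i$ is nonzero. Use the graded lexicographic order on monomials, and let $\mu$ be the largest monomial occurring in any $a_i^{q_i}$. Let $b_i$ be the leading coefficient of $a_i$ if $\mu$ occurs in $a_i^{q_i}$, and let $b_i = 0$ otherwise. No monomial larger than $\mu$ occurs in $P(a_1, \dots, a_n)$, and the coefficient of $\mu$ is $P(b_1, \dots, b_n) \neq 0$.
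\end{proof}

We use Noether normalization in the following form \cite[Ch.\,V, \S4, Th.\,8]{zs}. Let $A$ be a finitely generated domain over an infinite field $k$, whose fraction field $K$ is separably generated over $k$. Then $A$ is a finite module over a polynomial subring $R = k[t_1, \dots, t_d]$ such that $K$ is separable over $K_0 := k(t_1, \dots, t_d)$.

\begin{proof}[Proof of Proposition $\ref{key}$]
Choose finitely many integral affine opens $X_\alpha \subset X$ with dense union. Since $\calO(X) \rightarrow \prod \calO(X_\alpha)$ is injective, we may assume that $X = \Spec A$ is integral. Its function field $K$ is separably generated because $X$ is geometrically reduced, so we may choose $R$ and $K_0$ as above. Write $F = P + Q$, where $P = \sum c_iY_i^{q_i}$ is the principal part, and put $q := \max_i q_i$.

Let $e_1, \dots, e_r$ be a $K_0$-basis of $K$. For every power $s$ of $p$, the elements $e_1^s, \dots, e_r^s$ are again a basis: they span the field $K_0K^s$, over which $K$ is both separable and purely inseparable. As $A$ is finite over $R$, there is a nonzero $h \in R$ such that $hA \subset \bigoplus_j Re_j^{q/q_i}$ for every $i$. After replacing each $e_j$ by $e_j/h$, we have $A \subset \bigoplus_j Re_j^{q/q_i}$ for every $i$. Thus the entries of any $y \in A^n$ can be written as
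\begin{equation}
\label{expansion}
y_i = \sum_{j=1}^r a_{ij}\,e_j^{q/q_i}, \qquad a_{ij} \in R,
\end{equation}
and then
\begin{equation}
\label{coordinatewise}
P(y) = \sum_{j=1}^r P(a_{1j}, \dots, a_{nj})\,e_j^q.
\end{equation}

For $z = \sum_j z_je_j^q \in K$ with $z_j \in K_0$, set $\delta(z) := \max_j \deg z_j$. Then $\delta(z + z') \leq \max(\delta(z), \delta(z'))$, and $\delta(az) = \deg a + \delta(z)$ for $a \in K_0$. In particular, $\delta$ is bounded above on $V$. Choose $C \geq 0$ that bounds $\delta$ on $V$ and on the finitely many elements $e_j^s$ with $s \mid q$.

Now let $y \neq 0$ satisfy $F(y) \in V$, and put $D := \max_{i,j} q_i \deg a_{ij} \geq 0$. By (\ref{coordinatewise}) and Lemma \ref{nocancellation}, $\delta(P(y)) = D$. On the other hand, $Q(y)$ is a $k$-linear combination of elements
\[
y_i^s = \sum_j a_{ij}^s\,e_j^{sq/q_i},
\]
where $s$ is a power of $p$ with $s \leq q_i/p$. Hence $\delta(Q(y)) \leq D/p + C$, and so
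\[
D = \delta\big(F(y) - Q(y)\big) \leq D/p + C.
\]
Therefore $D \leq 2C$. All of the polynomials $a_{ij}$ in (\ref{expansion}) thus have degree at most $2C$, which confines $y$ to a finite-dimensional $k$-vector space.
\end{proof}

\section{Boundedness of morphisms into wound groups}
\label{boundedsection}

We now pass from a single equation to an arbitrary wound group. We need two facts from Tits' structure theory, as presented in \cite[App.\,B]{cgp}.
\begin{itemize}
\item[(T1)] A smooth connected unipotent $k$-group with no $k$-subgroup isomorphic to $\Ga$ is wound, and it remains wound over $k_s$ \cite[Prop.\,B.3.2]{cgp}. (In characteristic $0$ such a group is trivial.)
\item[(T2)] Let $U \neq 1$ be wound, so that $k$ is infinite of characteristic $p > 0$. Then $U$ has a nontrivial smooth connected central $p$-torsion subgroup $Z$ such that $U/Z$ is wound \cite[Def.\,B.3.1, Prop.\,B.3.2]{cgp}. Being wound, commutative and $p$-torsion, $Z$ is isomorphic to the kernel of a $p$-polynomial $F\colon \Ga^n \rightarrow \Ga$ with anisotropic principal part \cite[Prop.\,B.1.13, Lem.\,B.1.7]{cgp}.
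\end{itemize}

\begin{proposition}
\label{woundbounded}
Let $k$ be separably closed, $X$ a geometrically reduced $k$-scheme of finite type, and $U$ a wound unipotent $k$-group. For every $\phi \in \calO(U)$, the subset $\{\phi \circ f \mid f \in \Mor_k(X, U)\}$ of $\calO(X)$ is bounded.
\end{proposition}

\begin{proof}
The functions $\phi$ with this property form a $k$-subalgebra $B \subset \calO(U)$, because sums and products of finite-dimensional subspaces of $\calO(X)$ are finite-dimensional. We show that $B = \calO(U)$ by induction on $\dim U$. This is clear if $U = 1$. Otherwise take $Z$ and $F$ as in (T2), and let $\rho\colon U \rightarrow U' := U/Z$ be the quotient map. By induction, $\calO(U') \subset B$.

Push out the $Z$-torsor $\rho$ along $Z \subset \Ga^n$. The resulting $\Ga^n$-torsor is trivial, since $U'$ is affine. We therefore obtain a $Z$-equivariant morphism
\[
(y, \rho)\colon U \longrightarrow \Ga^n \times U'.
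\]
It is a closed immersion, because fppf locally on $U'$ it is a translate of the inclusion $Z \subset \Ga^n$. Thus $\calO(U)$ is generated over $\calO(U')$ by the coordinates $y_1, \dots, y_n$ of $y$. Since $F$ is additive and kills $Z$, the function $F(y)$ is $Z$-invariant, so it lies in $\calO(U') \subset B$. This says that the functions $F(y \circ f)$, for $f \in \Mor_k(X, U)$, form a bounded set. By Proposition \ref{key}, every $y_i$ lies in $B$.
\end{proof}

\section{The moduli space: wound unipotent targets}
\label{unipotentsection}

With boundedness in hand, we obtain the moduli space for a wound target as a Zariski closure. Only the pointed version will be needed. Given $x \in X(k)$ and a $k$-group $G$, call a morphism $X \times T \rightarrow G$ {\em pointed} if its restriction to $x \times T$ equals $1$. Recall that, by flat base change,
\begin{equation}
\label{kunneth}
\calO(X \times T) = \calO(X) \otimes_k \calO(T)
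\end{equation}
whenever $X$ is of finite type and $T$ is affine.

\begin{proposition}
\label{pointedwound}
In the setting of Proposition $\ref{woundbounded}$, let $x \in X(k)$. There is a subfunctor $N \subset \calMor(X, U)$, represented by a test scheme and consisting of pointed morphisms, such that $N(T)$ contains every pointed morphism $X \times T \rightarrow U$ when $T$ is a test scheme.
\end{proposition}

\begin{proof}
Embed $U$ as a closed subscheme of $\A^m$. Proposition \ref{woundbounded}, applied to the coordinate functions, gives a finite-dimensional subspace $W \subset \calO(X)^m$ containing $\Mor_k(X, U)$. By (\ref{kunneth}), the affine space $\mathbf{W}\colon T \mapsto W \otimes_k \calO(T)$ is a subfunctor of $\calMor(X, \A^m)$. Let $N \subset \mathbf{W}$ be the reduced closure of the set of pointed morphisms $X \rightarrow U$. By density, $N$ is a test scheme, and the tautological morphism $X \times N \rightarrow \A^m$ factors through $U$ and is pointed. So $N$ is a subfunctor of $\calMor(X, U)$ consisting of pointed morphisms.

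Let $T$ be a test scheme and $f\colon X \times T \rightarrow U$ a pointed morphism. Extend a basis of $W$ to one of $\calO(X)^m$, and expand $f \in \calO(X)^m \otimes_k \calO(T)$ in this basis. Since $f_t \in W$ for all $t \in T(k)$, the coefficients of the added basis vectors vanish on $T(k)$, so they are zero. Hence $f$ is a morphism $T \rightarrow \mathbf{W}$. It carries $T(k)$ into $N$, so it factors through $N$ by density.
\end{proof}

\section{The moduli space: general targets}
\label{generalsection}

In this section we prove Theorem \ref{main}. We first record a formal lemma, which allows us to work with test schemes over a separably closed field.

\begin{definition}
A {\em model} for $\calMor(X, G)$ is a subfunctor $M$, represented by a geometrically reduced $k$-scheme locally of finite type, such that $M(T) = \calMor(X, G)(T)$ for every test scheme $T$.
\end{definition}

\begin{lemma}
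\label{models}
Let $X$ be a $k$-scheme and $G$ a $k$-group scheme, both of finite type.
\begin{itemize}
\item[(a)] There is at most one model for $\calMor(X, G)$. A subfunctor is a model if and only if it satisfies conditions {\rm{(i)}} and {\rm{(ii)}} of Theorem $\ref{main}$.
\item[(b)] If $\calMor(X_{k_s}, G_{k_s})$ has a model $M'$, then $\calMor(X, G)$ has a model $M$, and $M_{k_s} = M'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $M$ be a model. If $B$ is a geometrically reduced $k$-algebra, then any morphism $X_B \rightarrow G_B$ is defined over a finitely generated subalgebra, whose spectrum is a test scheme. This proves (i) for affine $T$. It follows for all $T$, because local factorizations through a subfunctor are unique and therefore glue. By (i), any two models contain each other. Applying (i) to $M \times M$, $M$ and $\Spec k$ shows that $M$ is a subgroup functor. A geometrically reduced group scheme locally of finite type is smooth, so (ii) holds. The converse is clear.

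(b) By uniqueness, the semilinear action of $\Gal(k_s/k)$ on $\calMor(X_{k_s}, G_{k_s})$ preserves $M'$. A connected component $E$ of $M'$ is a translate of the identity component, so it is of finite type and quasi-projective \cite[Tag 0BF7]{stacks}. The scheme $E$ and the tautological map $X_{k_s} \times E \rightarrow G_{k_s}$ are then defined over a finite Galois extension $k'/k$, and $\Gal(k_s/k')$ preserves $E$ and acts on it through this $k'$-structure. Thus the Galois orbit of $E$ is a finite union of components, carrying a continuous descent datum. It is quasi-projective, so it descends to $k$ together with its tautological map.

The disjoint union of the descended orbits is a $k$-scheme $M$ with $M_{k_s} = M'$ and a map $M \rightarrow \calMor(X, G)$. This map is a monomorphism, because it becomes one over $k_s$. For a test scheme $T$, a point of $\calMor(X, G)(T)$ gives a Galois-equivariant morphism $T_{k_s} \rightarrow M'$, which descends to $T \rightarrow M$.
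\end{proof}

Next we recall Rosenlicht's theorems \cite[Ths.\,1, 2]{rosenlicht}. Let $S$ be a semiabelian variety over $\kbar$. For a nonempty $\kbar$-scheme $Y$, let $\Lambda(Y) := \Mor_{\kbar}(Y, S)/S(\kbar)$ be the abelian group of morphisms modulo constants. If $Y$ and $T$ are integral affine $\kbar$-schemes of finite type, then:
\begin{itemize}
\item[(R1)] $\Lambda(Y)$ is finitely generated;
\item[(R2)] every morphism $Y \times T \rightarrow S$ is the sum of a morphism $Y \rightarrow S$ and a morphism $T \rightarrow S$.
\end{itemize}

\begin{lemma}
\label{semiabelian}
Let $X$ and $T$ be connected reduced $\kbar$-schemes of finite type, with $T$ affine. Then $\Lambda(X)$ is finitely generated, and for every $f\colon X \times T \rightarrow S$ the class of $f_t$ in $\Lambda(X)$ is independent of $t \in T(\kbar)$.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many integral affine locally closed subschemes $Y_i$. A morphism $X \rightarrow S$ that is constant on each $Y_i$ has finite image, so it is constant. Thus $\Lambda(X) \rightarrow \prod_i \Lambda(Y_i)$ is injective, and (R1) gives the first claim. By (R2), the class of $f_t$ is constant on each irreducible component of $T$, and hence on the connected scheme $T$.
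\end{proof}

The following lemma separates the wound and semiabelian parts of $G$. The semiabelian part is needed only over $\kbar$.

\begin{lemma}
\label{structure}
Let $G$ be as in Theorem $\ref{main}$, and assume that $G$ is smooth. There are a homomorphism $\pi\colon G^0_{\kbar} \rightarrow S$ to a semiabelian variety over $\kbar$ and a smooth closed $k$-subgroup $H \subset G^0$ such that $H(k_s) = G^0(k_s) \cap \ker \pi$ and $H^0_{k_s}$ is wound unipotent.
\end{lemma}

\begin{proof}
By Chevalley's theorem, $G^0_{\kbar}$ is an extension of an abelian variety by a smooth connected affine group $L$. Since $L$ is solvable, it is an extension of a torus by a smooth connected unipotent group $L_u$ \cite[Th.\,10.6]{borel}. Smooth connected unipotent groups have no nontrivial homomorphisms to abelian varieties or tori, so $L_u$ is the largest such subgroup of $G_{\kbar}$. It is therefore normal and stable under $\Aut(\kbar/k)$. Let $\pi$ be the quotient map to the semiabelian variety $S := G^0_{\kbar}/L_u$.

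The reduced closure of $G(k_s) \cap L_u(\kbar)$ in $G_{k_s}$ is a smooth Galois-stable subgroup, so it descends to a smooth $k$-subgroup $H$. By density, $H_{\kbar} \subset L_u$. This gives the formula for $H(k_s)$ and shows that $H^0$ is unipotent. Now apply (T1) to $H^0$.
\end{proof}

We can now assemble the moduli space.

\begin{proof}[Proof of Theorem $\ref{main}$]
By Lemma \ref{models}(a), we must construct a model and check the last two sentences of the theorem. Every morphism from a geometrically reduced $k$-scheme of finite type to $G$ factors through the largest smooth $k$-subgroup of $G$ \cite[Lem.\,C.4.1, Rem.\,C.4.2]{cgp}. A model for that subgroup is therefore a model for $G$, so we may assume that $G$ is smooth. Choose $\pi$ and $H$ as in Lemma \ref{structure}, and put $U := H^0$. By Lemma \ref{models}(b), and because the last two assertions can be checked over $k_s$, we may extend scalars, keeping $\pi$ and $H$, and assume that $k = k_s$. The functor $\calMor(X, G)$ is the product of the corresponding functors for the connected components of $X$, and all of the assertions pass to finite products. So we may assume that $X$ is connected, hence geometrically connected. Choose $x \in X(k)$, and let $N \subset \calMor(X, U)$ be given by Proposition \ref{pointedwound}.

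\medskip
\noindent{\em Construction.} Let $\Gamma$ be the group of pointed morphisms $X \rightarrow G$. These land in $G^0$, so there is a homomorphism
\[
c\colon \Gamma \longrightarrow \Lambda(X_{\kbar}), \qquad f \mapsto [\pi \circ f_{\kbar}].
\]
Its image is finitely generated, by Lemma \ref{semiabelian}. As $f$ is pointed, $c(f) = 0$ if and only if $\pi \circ f_{\kbar} = 0$. By density this means that $f$ factors through $H$, or equivalently through $U$, since $X$ is connected. Thus $\ker c = N(k)$. For each $\lambda \in c(\Gamma)$, choose $\gamma_\lambda \in \Gamma$ with $c(\gamma_\lambda) = \lambda$, taking $\gamma_0 = 1$. Regarding points of $G$ as constant morphisms, define
\begin{equation}
\label{themodel}
M := \coprod_{\lambda \in c(\Gamma)} (N \times G) \longrightarrow \calMor(X, G), \qquad (\lambda, u, g) \mapsto \gamma_\lambda\, u\, g.
\end{equation}
The scheme $M$ is geometrically reduced and locally of finite type. We claim that it is a model.

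\medskip
\noindent{\em Injectivity on all $k$-schemes.} Let $(\lambda, u, g)$ and $(\lambda', u', g')$ be $T$-points of $M$ with the same image. Working locally on $T$, we may assume that $T \neq \emptyset$ and that $\lambda$ and $\lambda'$ are constant. Evaluation at $x$ gives $g = g'$, so $\gamma_{\lambda'}^{-1}\gamma_\lambda = u'u^{-1}$ on $X \times T$. Since $X \times T \rightarrow X$ is faithfully flat, $\gamma_{\lambda'}^{-1}\gamma_\lambda$ factors through $U$. Hence $\lambda = \lambda'$, and then $u = u'$.

\medskip
\noindent{\em Surjectivity on test schemes.} Let $f\colon X \times T \rightarrow G$ be a morphism, where $T$ is a test scheme which we may assume to be connected. Put $g := f|_{x \times T} \in G(T)$. Then $f' := fg^{-1}$ is pointed, so it maps the connected scheme $X \times T$ into $G^0$. By Lemma \ref{semiabelian}, $\lambda := c(f'_t)$ does not depend on $t \in T(k)$. The pointed morphism $u := \gamma_\lambda^{-1}f'$ therefore satisfies $u_t \in N(k)$ for all $t \in T(k)$. By density it factors through $U$, and so $u \in N(T)$ by Proposition \ref{pointedwound}. Since $f = \gamma_\lambda ug$, the claim is proved. In particular, $M$ is a smooth $k$-group scheme.

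\medskip
\noindent{\em The component group.} Because $M$ is smooth and $k = k_s$, the group of $k$-points of $M/M^0$ is $M(k)/M^0(k)$. Now $M(k)$ is generated by $N(k)$, $G(k)$, and finitely many $\gamma_\lambda$ whose indices generate $c(\Gamma)$. The subschemes $N$ and $G$ of $M$ are of finite type, so they meet only finitely many components. Hence $M(k)/M^0(k)$ is finitely generated.

\medskip
\noindent{\em The wound case.} Suppose that $G$ is wound unipotent. Then $\pi$ is trivial, so by (\ref{themodel}) the scheme $M = N \times G$ is of finite type. For any affine $k$-scheme $T$, a function on $X \times T$ which vanishes on $z \times T$ for all $z \in X(k)$ is zero, as one sees from (\ref{kunneth}) by expanding in a $k$-basis of $\calO(T)$. Since $G$ is affine, it follows that the kernels of the evaluation homomorphisms $M \rightarrow G$ at the points $z \in X(k)$ have trivial scheme-theoretic intersection. As $M$ is noetherian, finitely many of them already have trivial intersection. Thus $M$ is a closed subgroup scheme of a finite power of $G$. Consequently $M$ is unipotent and every morphism $\A^1_k \rightarrow M$ is constant, so $M^0$ is wound.
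\end{proof}

\end{document}
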